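# Dynamical solution of the spherical spin-glass model in the critical window

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Langevin dynamics of the spherical Sherrington–Kirkpatrick model with $N$ spins, with the constraint imposed on every trajectory. We prove that the Gaussian solution of Cugliandolo and Dean holds for all times $t\ll N^{2/3}$, for every initial condition and every bounded temperature protocol.

We then solve the dynamics where that solution fails: times of order $N^{2/3}$, and temperatures varying arbitrarily within $O(N^{-1/3})$ of the transition. The constraint survives as a renormalized Itô identity, which couples infinitely many modes with relaxation rates given by the Airy$_1$ point process. This system has a unique strong solution. We construct it explicitly and derive from it the limits of the staggered magnetisations and their response, the correlation function, the replica overlap and the integrated energy.

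All initial conditions are covered. Their possible limits correspond one-to-one to the points of the closed unit ball of $\ell^2$. The quench from infinite temperature is the centre of the ball.

## I. INTRODUCTION

A spin glass cooled to or below its transition remains out of equilibrium for a very long time, and measurements depend on its thermal history. Experiments probe this dependence with quenches, temperature jumps and cycles. The spherical Sherrington–Kirkpatrick (SK) model [1] is one of the few models in which such protocols can be followed analytically.

Cugliandolo and Dean [2] solved its Langevin dynamics at $N=\infty$. In that limit the Lagrange multiplier is deterministic, the modes are Gaussian, and the problem reduces to a linear Volterra equation. Ben Arous, Dembo and Guionnet [3] proved aging rigorously for a soft constraint, and Dembo and Gheissari [4] proved universality in the couplings. Godrèche and Luck [5] gave the Gaussian theory of the critical spherical ferromagnet. These works let $N\to\infty$ before the times become large.

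Less is known when the time grows with $N$. At zero temperature, Fyodorov, Perret and Schehr [6] found a crossover at $t\sim N^{2/3}$, which was studied further in [7]. At positive temperature the multiplier depends on the noise, so the problem is nonlinear. Annibale and Sollich [8] treated its fluctuations to first order in $N^{-1/2}$ for the ferromagnet. Chen, Giapitzakis and Shen [9] control a softly constrained, discrete-time dynamics for polynomial times when the spectrum has an isolated outlier.

At the critical point, Du and Huang [10], building on Landon and Sosoe [11], found the limit of the equilibrium overlap. It is expressed through Gaussian modes conditioned on a renormalized constraint. For the Ising SK model, simulations indicated a critical time scale $N^{2/3}$ [12]. Two recent preprints [13,14] obtain random limits on that scale for the heat-bath autocorrelation, in equilibrium and after a quench from independent spins. These are the closest dynamical results. As announced, they concern the single temperature $T=1$, two initial laws, and the mean autocorrelation.

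In this paper we solve the spherical dynamics throughout the critical window, for every protocol and every initial condition. The limit is a closed stochastic equation, and we prove convergence to it under a coupling of the thermal noise. We also determine how long the solution of [2] remains valid. The main idea is to restart that solution from the current configuration at short intervals, and to show that the accumulated error vanishes with the length of the intervals.

Section II defines the model. Section III treats times $t\ll N^{2/3}$, and Section IV contains the main results on the critical window. We conclude in Section V. The proofs are in the appendices.

## II. THE MODEL

Let $J$ be a real symmetric matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Vectors are written in an orthonormal eigenbasis. The Hamiltonian is $-\frac12x\cdot Jx$ on the sphere $|x|^2=N$.

The main example is the Gaussian orthogonal ensemble (GOE), with variance $1/N$ off the diagonal and $2/N$ on it. Its critical temperature is $1$. (Ref. [2] omits the diagonal.) Our theorems use only explicit hypotheses on the spectrum, which Appendix C verifies for the GOE.

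For a bounded measurable temperature $T(t)\ge0$, the Langevin equation in Itô form is

$$dx=P_xJx\,dt-T\,\frac{N-1}{N}\,x\,dt+\sqrt{2T}\,P_x\,dW,\qquad P_x=I-\frac{xx^{\mathsf T}}N. \tag{II.1}$$

The symbol $\mathbb E$ denotes the average over the Brownian motion $W$, at fixed $J$ and $x(0)$.

The integrating factor of [2] has an exact finite-$N$ counterpart. Consider the globally Lipschitz system

$$du_i=\lambda_iu_i\,dt+\sqrt{2T\,\Gamma}\,dW_i,\qquad \Gamma=|u|^2/N,\qquad u(0)=x(0). \tag{II.2}$$

Put $x=u/\sqrt\Gamma$ and $\mathcal E=-x\cdot Jx/(2N)$. Itô's formula gives

$$d\log\Gamma=\Big(-4\mathcal E+2T-\frac{4T}N\Big)dt+\frac{2\sqrt{2T}}N\,x\cdot dW. \tag{II.3}$$

The coefficients are bounded, so $\Gamma$ never vanishes. The map $u\mapsto x$ has derivative $P_x/\sqrt\Gamma$ and Laplacian $-(N-1)x/(N\Gamma)$. Hence $x$ solves (II.1).

The second moments of (II.2) close. In particular $\Gamma_0=\mathbb E\Gamma$ solves

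$$\Gamma_0(t)=\frac1N\sum_ix_i(0)^2e^{2\lambda_it}+\frac2N\sum_i\int_0^te^{2\lambda_i(t-s)}T(s)\Gamma_0(s)\,ds. \tag{II.4}$$

This is the Volterra equation of [2], written with the eigenvalues of the sample. The corresponding *Gaussian solution* is $x^0=u^0/\sqrt{\Gamma_0}$, where $u^0$ solves (II.2) with $\Gamma_0$ in place of $\Gamma$. Its mean energy density is $\mathcal E_0=T/2-\Gamma_0'/(4\Gamma_0)$.

We shall follow these quantities:

- the staggered magnetisations $x_i(t)$, and their response to a field $h$, which adds $P_xh\,dt$ to (II.1);
- the correlation function $C_N(t,s)=\mathbb E\,x(t)\cdot x(s)/N$;
- the overlap $x(t)\cdot x'(t)/N$ of two replicas that coincide up to a waiting time and have independent noises afterwards;
- the energy density $\mathcal E(t)$.

## III. TIMES SHORT COMPARED WITH $N^{2/3}$

Define

$$\Theta(s)=\sum_ie^{-2(\lambda_1-\lambda_i)s},\qquad \kappa(t)=\sup_{1\le s\le\max(1,t)}\frac1{s\,\Theta(s)}.$$

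**Theorem 1.** *Suppose $\lambda_1-\lambda_N\le L$ and $0\le T(t)\le T_*$. There is $C=C(L,T_*)$ such that, with $\eta(t)=e^{Ct\kappa(t)}-1$, for every $x(0)$ and every $t$,*

$$\operatorname{Var}\Gamma(t)\le\eta(t)\,\Gamma_0(t)^2,\qquad \frac1N\,\mathbb E|x(t)-x^0(t)|^2\le4\eta(t). \tag{III.1}$$

*If $\lambda_1-\lambda_i\le A(i/N)^{2/3}$ for all $i$, then $t\kappa(t)\le C_A\,t(1+t)^{1/2}/N$.*

The proof is in Appendix A. For the GOE and large $N$, the last hypothesis holds with probability arbitrarily close to one if $A$ is large.

For $s\le t$, the correlation $C_N(t,s)$ therefore differs from its Gaussian value by at most $4\sqrt{\eta(t)}$. This tends to zero whenever $t\ll N^{2/3}$, however often the temperature crosses the transition. Theorems 2 and 3 show that the order $t^{3/2}/N$ of the variance bound cannot be improved.

## IV. TEMPERATURE VARIATIONS IN THE CRITICAL WINDOW

Put $n=N^{1/3}$ and measure time in units of $n^2$. We consider protocols

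$$\frac1{T(n^2t)}=1+\frac{b(t)}n, \tag{IV.1}$$

where $b$ is any bounded measurable function, with supremum norm $\|b\|$. This includes constant temperatures, jumps, cycles and ramps. Define

$$\alpha_i^N=n^2(2-\lambda_i),\qquad \Delta_N(z)=n-\sum_{i\le N}\frac1{\alpha_i^N+z}.$$

**Hypothesis (S).** For some $z$ and $A$, and all large $N$,
$$A^{-1}i^{2/3}\le\alpha_i^N+z\le A\,i^{2/3}\qquad(1\le i\le N).$$
Moreover $\alpha_i^N\to\alpha_i$ for each $i$, and $\Delta_N(z)\to\Delta(z)$.

Here $N$ may run along a subsequence. For $z'>z$,
$$\Delta_N(z')-\Delta_N(z)=\sum_i\frac{z'-z}{(\alpha_i^N+z)(\alpha_i^N+z')}.$$
So (S) persists when $z$ is increased, and $\Delta(z)\to\infty$ as $z\to\infty$. We write $a_i=\alpha_i+z$ and $\Delta=\Delta(z)$, omitting the label $N$ when possible. Increasing $z$ and $A$, we arrange that for large $N$ and in the limit

$$a_i\ge1,\qquad A^{-1}i^{2/3}\le a_i\le Ai^{2/3},\qquad 3+3\|b\|\le\Delta\le A. \tag{IV.2}$$

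We encode the initial condition in the unit vector

$$\xi_i^N=\frac{x_i(0)/\sqrt{a_i}}{\big(\sum_jx_j(0)^2/a_j\big)^{1/2}}. \tag{IV.3}$$

Along a subsequence, any such sequence converges coordinatewise to a point $\xi$ of the closed unit ball $\mathbb B$ of $\ell^2$. Conversely, every $\xi\in\mathbb B$ is such a limit: keep its first $N-1$ coordinates and put the remaining mass on the last one. We set $w_i=\sqrt{a_i}\,\xi_i$ and $\chi=1-|\xi|^2$.

Let $v(t)$ be the positive constant multiple of $e^{-(2n^2+z)t}u(n^2t)$ that has $v_i(0)=\sqrt{a_i}\,\xi_i^N$. Put $B(t)=W(n^2t)/n$ and $\gamma=|v|^2/(n+b)$. Then $x(n^2t)/n=\sqrt T\,v(t)/\sqrt{\gamma(t)}$, and Itô's formula gives

$$dv_i=-a_iv_i\,dt+\sqrt{2\gamma}\,dB_i,\qquad v_i(0)=w_i, \tag{IV.4}$$

$$Z(t):=\sum_i\frac{v_i(t)^2}{a_i}=1-2\int_0^t(\Delta+b)\,\gamma\,ds+\sum_i\frac{M_i(t)}{a_i}\qquad(t>0), \tag{IV.5}$$

where $M_i(t)=2\int_0^tv_i\sqrt{2\gamma}\,dB_i$.

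The divergent number $n$ has disappeared, and both equations make sense for $N=\infty$. In that case $\sum_i1/a_i=\infty$, and (IV.5) is no longer a consequence of (IV.4). It is the renormalized constraint that determines $\gamma$.

A *solution* is a progressively measurable $\gamma\ge0$, in a filtration in which the $B_i$ are independent Brownian motions, with two properties. First, $\int_0^t\gamma(1+Z)\,ds<\infty$ almost surely, where $v$ is defined by (IV.4). Second, (IV.5) holds almost surely for each $t>0$.

The solution is built from deterministic kernels. Write $*$ for convolution on $[0,\infty)$. Let $r$ be the measure with Laplace transform

$$\hat r(p)=\frac1{\Delta(z+p/2)+\|b\|},$$

and let $\rho$ be its density on $(0,\infty)$. Their existence is shown in Appendix B.1. Put

$$e_i(t)=e^{-2a_it},\qquad h_i=r*e_i,\qquad f=\frac\chi2\,\rho+\sum_iw_i^2h_i,\qquad q=\|b\|-b,$$

with $h_i=0$ at negative times. Define $F$ and $H_i$ by the linear equations

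$$F=f+r*(qF),\qquad H_i(\cdot,s)=h_i(\cdot-s)+r*\big(qH_i(\cdot,s)\big). \tag{IV.6}$$

At constant critical temperature, $F=f$ and $H_i(t,s)=h_i(t-s)$.

For $0<\varepsilon\le1$ and $t_j=j\varepsilon$, define the *restarted Gaussian solution* by

$$\gamma^\varepsilon(t)=\begin{cases}F(t),&0<t\le\varepsilon,\\[2pt] \sum_iH_i(t,t_j)\,v_i^\varepsilon(t_j)^2,&t_j<t\le t_{j+1},\ j\ge1,\end{cases} \tag{IV.7}$$

where $v^\varepsilon$ is given by (IV.4) with $\gamma^\varepsilon$ in place of $\gamma$. This recursion is explicit, and $v^\varepsilon$ is conditionally Gaussian on each step.

**Theorem 2 (the solution).** *Assume (S), and let $\xi\in\mathbb B$ and $N=\infty$.*

*(a) The system (IV.4)–(IV.5) has a solution adapted to $B$. Any two solutions driven by the same $B$ agree almost everywhere. There is a version of $\gamma$ that is $L^2$-continuous on $(0,\infty)$, and $\gamma(t)>0$ almost surely for each $t>0$.*

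*(b) This version satisfies*
$$\gamma(t)=F(t)+\sum_i\int_0^tH_i(t,s)\,dM_i(s).$$
*For $0<t\le\tau$, uniformly in $\xi$,*
$$\mathbb E\big(\sqrt{\gamma(t)}-\sqrt{\gamma^\varepsilon(t)}\big)^2\le C_\tau\sqrt\varepsilon\,F(t). \tag{IV.8}$$

*(c) $\operatorname{Var}\gamma(t)>0$ for all $t>0$. For small $t$ it lies between two positive constant multiples of $t^{3/2}F(t)^2$.*

*(d) Different points $\xi$ give different laws for the process $y=v/\sqrt\gamma$.*

**Theorem 3 (convergence).** *Assume (S) and (IV.1), and suppose $\xi^N\to\xi$ coordinatewise. Drive all the systems by the same $B_1,B_2,\dots$. For $0<s<t$ the following limits hold.*

- *Staggered magnetisations: $x_i(n^2t)/n\to y_i(t)$ in $L^1$.*

- *Correlation: $n\,x(n^2t)\cdot x(n^2s)/N\to\sum_iy_i(t)y_i(s)$ in $L^1$, and the series converges in $L^1$. In particular*
$$N^{1/3}C_N(N^{2/3}t,N^{2/3}s)\longrightarrow\mathcal C_\xi(t,s):=\mathbb E\,\frac{\sum_iv_i(t)v_i(s)}{\sqrt{\gamma(t)\gamma(s)}}. \tag{IV.9}$$

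- *Replica overlap: for replicas separated at time $n^2s$, $\;n\,x(n^2t)\cdot x'(n^2t)/N\to\sum_iy_i(t)y_i'(t)$ in $L^1$.*

- *Response: apply the field $\epsilon\,\varphi(\cdot/n^2)/n$ along the $j$-th eigenvector, with $\varphi$ bounded and measurable. Then*
$$\partial_\epsilon\big|_{\epsilon=0}\,\mathbb E\,\frac{x_i(n^2t)}n\longrightarrow\frac1{\sqrt2}\,\mathbb E\Big[y_i(t)\int_0^t\varphi\,dB_j\Big].$$

- *Energy: in probability,*
$$\int_0^{n^2t}\big(\mathcal E(t')-\mathcal E_0(t')\big)\,dt'\longrightarrow-\frac14\log\frac{\gamma(t)}{F(t)}. \tag{IV.10}$$

*The same limits hold along times $t_N\to t$, $s_N\to s$. Thus (IV.9) is locally uniform on $0<s<t$.*

Both theorems are proved in Appendix B. By Theorem 2(c), the limit (IV.10) is random even at fixed disorder. The integrated energy therefore has thermal fluctuations of order one, and the multiplier can no longer be treated as deterministic.

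### A. Uniform initial condition

If $x_i(0)=1$ for all $i$, the denominator of (IV.3) diverges and $\xi=0$. The same is true almost surely when $x(0)$ is proportional to a vector of independent standard Gaussians $g_i$, since $\sum_ig_i^2i^{-2/3}=\infty$. In this case every $v_i$ starts from zero, but $Z(0+)=1$: the mass arrives from arbitrarily fast modes.

**Corollary 4.** *Let $J$ be a GOE matrix, let $x(0)$ be independent of $J$, and let $T$ satisfy (IV.1). Then $N^{1/3}C_N(N^{2/3}t,N^{2/3}s)$ converges in law to $\mathcal C_0(t,s)$, locally uniformly on $0<s<t$. The limit is determined by $b$ and the reflected Airy$_1$ points $\alpha_1<\alpha_2<\cdots$.*

The proof is in Appendix C.

### B. Staggered initial conditions

Suppose $x(0)$ lies along the $j$-th eigenvector. If $j$ is fixed, $\xi$ is the $j$-th unit vector, and by Theorem 2(d) each $j$ gives a different limit. If $j=j_N\to\infty$, however slowly, then $\xi=0$ and the limit is that of the uniform quench.

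A macroscopic condensate is not needed to change the dynamics. Take $x_1(0)=\sigma N^{1/6}$ with $\sigma>0$, and take all other components equal. Since $\sum_i1/a_i=n-\Delta_N$,

$$\xi=\Big(\frac{\sigma}{\sqrt{\sigma^2+a_1}},\,0,\,0,\dots\Big).$$

Thus an overlap of order $N^{-1/3}$ with the ground state is still felt at times of order $N^{2/3}$. As $\sigma$ grows, $\xi$ moves from the quench to the fully condensed initial condition.

## V. CONCLUSIONS

The Gaussian solution describes the strictly constrained model at all times $t\ll N^{2/3}$. In the critical window it fails at times of order $N^{2/3}$, where it is replaced by (IV.4)–(IV.5). The linear Volterra equation acquires a martingale term, and the initial condition enters through one point of $\mathbb B$. Since the initial condition is arbitrary, it may itself result from any earlier thermal history.

We have not studied the limit process as $t\to\infty$, nor the response summed over all modes. We also do not prove that $\mathcal C_0$ agrees, up to a change of time unit, with the Ising limit of [14]. The static comparison in [10] suggests that it does.

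## Appendix A

We prove Theorem 1. Adding a multiple of the identity to $J$ does not change $x$, $x^0$ or $\Gamma/\Gamma_0$, so take $\lambda_1=0$. Then (II.4) reads $\Gamma_0=g+\frac2N\Theta*(T\Gamma_0)$, where $g$ is its first term. Throughout the appendices, $\mathbb E_s$ is the conditional expectation given the past up to time $s$.

By the Markov property, $\mathbb E_s\Gamma(t)=\sum_iU_i(t,s)u_i(s)^2$. Here $U_i(\cdot,s)$ solves the same Volterra equation on $[s,\infty)$, with source $e^{2\lambda_i(t-s)}/N$. Hence $0\le U_i\le U_1$. Each $U_i$ is absolutely continuous in $s$, being a sum of entries of the propagator of the linear equations for $\mathbb Eu_i^2$.

Itô's formula for the martingale $s\mapsto\mathbb E_s\Gamma(t)$ gives

$$\operatorname{Var}\Gamma(t)=8\int_0^tT(s)\,\mathbb E\Big[\Gamma(s)\sum_iU_i(t,s)^2u_i(s)^2\Big]ds\le8\int_0^tT(s)U_1(t,s)\,\mathbb E[\Gamma(s)\Gamma(t)]\,ds.$$

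Let $G(t)=\|\Gamma(t)\|_2\ge\Gamma_0(t)$. By Cauchy–Schwarz,
$$G(t)\le\tilde G(t):=\Gamma_0(t)+8\int_0^tU_1(t,s)T(s)G(s)\,ds.$$
The equations for $\Gamma_0$ and $U_1$ then yield

$$\tilde G\le g+\frac2N(\Theta+4)*(T\tilde G). \tag{A.1}$$

Fix $t_1$ and let $\theta=C'\kappa(t_1)$. We claim that, for $C'$ large, $e^{\theta t}\Gamma_0(t)$ satisfies the reverse of (A.1) on $[0,t_1]$. This is equivalent to

$$\frac8N\int_0^te^{-\theta s}(T\Gamma_0)(t-s)\,ds\le D, \tag{A.2}$$

where
$$D=g(t)(1-e^{-\theta t})+\frac2N\int_0^t\Theta(s)(1-e^{-\theta s})(T\Gamma_0)(t-s)\,ds.$$

If $C'\ge8$ and $1\le s\le t_1$, then $e^{\theta s}-1\ge8/\Theta(s)$. So the range $s\ge1$ contributes at most $D/2$ to the left side of (A.2).

Put $\delta=\min(1,t)$. Since $\Gamma_0'\le2T_*\Gamma_0$, the range $s\le\delta$ contributes at most
$$\frac{8T_*e^{2T_*}}{N\theta}(1-e^{-\theta\delta})\,\Gamma_0(t-\delta).$$
Keeping only $s\ge\delta$ in the integral in $D$ gives
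$$D\ge(1-e^{-\theta\delta})\,\frac1N\sum_ie^{2\lambda_i\delta}\,\mathbb Eu_i(t-\delta)^2\ge(1-e^{-\theta\delta})\,e^{-2L}\,\Gamma_0(t-\delta).$$
Since $\kappa\ge1/N$, (A.2) holds once also $C'\ge16T_*e^{2T_*+2L}$. Gronwall's lemma now gives $G(t_1)\le e^{\theta t_1}\Gamma_0(t_1)$. This is the first bound in (III.1).

It follows that $\mathbb E(\sqrt\Gamma-\sqrt{\Gamma_0})^2\le\operatorname{Var}\Gamma/\Gamma_0\le\eta\Gamma_0$. The Itô isometry and (II.4) then give $\mathbb E|u-u^0|^2\le N\eta\Gamma_0$. Also
$$|x-u/\sqrt{\Gamma_0}|^2=N\big(1-\sqrt{\Gamma/\Gamma_0}\big)^2.$$
The triangle inequality yields the second bound.

Under the last hypothesis of the theorem, for $s\ge1$ at least $\max(1,\lfloor Ns^{-3/2}\rfloor)$ terms of $\Theta(s)$ are at least $e^{-2A}$. This gives the bound on $\kappa$. ∎

## Appendix B

We prove Theorems 2 and 3. Unless stated otherwise, $N$ may be finite or infinite, and (IV.2) holds. For finite $N$, "solution" means the process obtained from (II.2), and $\chi=0$.

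Fix a horizon $\tau\ge1$. Constants $c,C$, and those implicit in $\asymp$, depend only on $A$ and $\tau$. Put $\bar t=t+N^{-2/3}$ and $d=\Delta+\|b\|$. Note that $0\le q\le d/2$.

### B.1 The kernels

**Lemma 1.** *For $0\le s<t\le\tau$,*
$$\rho(t)\asymp\bar t^{-1/2},\qquad h_i(t)\asymp\frac{\bar t^{1/2}}{1+a_i\bar t},$$
$$h_i(t-s)\le H_i(t,s)\le Ch_i(t-s),\qquad f(t)\le F(t)\le(1+C\bar t^{1/2})f(t).$$

*Proof.* Let
$$k=d+\sum_i\frac{e_i}{a_i},\qquad K=-k'=2\sum_ie_i.$$
Then $p\hat k(p)=\Delta(z+p/2)+\|b\|$. We use the following result [15, Ch. 5, Theorem 5.4]. If $k\not\equiv0$ is completely monotone and locally integrable, there is a measure $r=\delta_0/k(0+)+\rho(t)\,dt$, with $\rho$ completely monotone, such that $k*r=1$. This is the measure of Section IV. Its total mass is $1/d$, and it has no atom when $N=\infty$.

By (IV.2), $k(t)\asymp\bar t^{-1/2}$ and $K(t)\ge c\,\bar t^{-3/2}$. Let $R(t)=r([0,t])$. From $k*r=1$ we get $R(t)k(t)\le1$ and $t\le R(t)\int_0^tk$. Hence $R(t)\asymp\bar t^{1/2}$.

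Since $\rho$ decreases, $\rho(t)\le R(t)/t$. For finite $N$ we also have $\rho(0+)=K(0)/k(0)^2\le Cn$. Together these give the upper bound on $\rho$.

Differentiating $\hat r=1/(p\hat k)$ gives $t\rho=r*r*(tK)$. Therefore
$$t\rho(t)\ge R(t/4)^2\,\frac t2\,K(t),$$
which gives the lower bound.

For $t\le N^{-2/3}$ we have $a_it\le A$, and $e_i(t)/k(0)\le h_i(t)\le R(t)$. For larger $t$,
$$\rho(t)\int_0^te_i\ \le\ h_i(t)\ \le\ e^{-a_it}R(t)+\rho(t/2)\int_0^te_i .$$
These inequalities give the estimate for $h_i$.

Consequently each of $\phi=\rho,h_i,f$ satisfies
$$\phi(s)\le C(\bar t/\bar s)^{1/2}\phi(t)\le C\,\bar t^{1/2}\phi(t)\,k(s)\qquad(0<s\le t). \tag{B.1}$$

The operator $\phi\mapsto r*(q\phi)$ is positive, and has norm at most $1/2$ on $L^1$ and on bounded functions. So (IV.6) is solved by its Neumann series. By (B.1) and $r*k=1$, the first-order term is at most $C\bar t^{1/2}\phi(t)$ on $(0,t]$. Each later term is at most half the supremum of the preceding one. This proves the bounds on $F$ and, after a shift of time, on $H_i$. ∎

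We record the consequences that we need. With $\delta=t-s$,

$$H_i(t,s)\le C\min\big(\bar\delta^{1/2},a_i^{-1/2}\big),\qquad \frac{c\,\bar\delta^{1/2}}{a_i}\le H_i(t,s)\le\frac C{a_i\sqrt\delta}. \tag{B.2}$$

Since $w_i^2\le a_i$ and $\int_0^te_i(t-s)s^{-1/2}ds\le C/(a_i\sqrt t)$, we also have

$$F(t)\le\frac C{\sqrt t},\qquad m_i(t):=w_i^2e_i(t)+2(e_i*F)(t)\le\frac C{a_it^2}. \tag{B.3}$$

### B.2 The stochastic Volterra equation

Put $F_0=F$, and $F_s(t)=\sum_iH_i(t,s)v_i(s)^2$ for $s>0$.

**Lemma 2.** *Every solution satisfies*
$$\mathbb EZ(t)^2\le1,\qquad \sum_i\frac{\mathbb E\langle M_i\rangle_t}{a_i}=8\,\mathbb E\int_0^t\gamma Z\le2. \tag{B.4}$$
*It has a version such that, for $0\le s<t\le\tau$ and $\delta=t-s$,*
$$\gamma(t)=F_s(t)+\sum_i\int_s^tH_i(t,s')\,dM_i(s'), \tag{B.5}$$
$$\mathbb E_s\big(\gamma(t)-F_s(t)\big)^2\le\omega(\delta)F_s(t)^2,\qquad \omega(\delta)=C\,\delta\,\bar\delta^{1/2}. \tag{B.6}$$

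*Proof.* The right side of (IV.5) is a continuous version of $Z$. Since $\Delta+b\ge3$ and $d\langle Z\rangle\le8\gamma Z\,dt$, the drift of $Z^2$ is at most $-4\gamma Z$. Localization and Fatou's lemma give (B.4).

By (B.4), any deterministic integrands bounded by $Ca_i^{-1/2}$ can be integrated against $dM_i$ and summed in $L^2$. The stochastic Fubini theorem applies to such integrands. This covers all the integrands below.

Itô's formula gives
$$v_i^2=w_i^2e_i+2e_i*\gamma+e_i*dM_i. \tag{B.7}$$

For finite $N$, sum over $i$ and use $|v|^2=(k(0)-q)\gamma$. Then convolve with $r$, which is the convolution inverse of $k(0)\delta_0-K$. This gives, at every time,
$$\gamma-r*(q\gamma)=f+\sum_ih_i*dM_i. \tag{B.8}$$

For $N=\infty$, insert (B.7) into (IV.5) and use $(1-e_i)/a_i=2\,(1*e_i)$. This gives
$$k*\gamma-1*(q\gamma)=\frac\chi2+\sum_iw_i^2\,(1*e_i)+\sum_i(1*e_i)*dM_i.$$
Convolving with $r$ gives the time integral of (B.8). So (B.8) holds almost everywhere.

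The Neumann series turns (B.8) into (B.5) with $s=0$. For $s>0$, the process after time $s$ solves the same system with initial value $v(s)$, with $Z(s)$ in place of $1$, and with $\chi=0$. The same derivation therefore gives (B.5) in general.

For $N=\infty$, the right sides of (B.5) are $L^2$-continuous in $t>s$, by (B.2), (B.4) and dominated convergence. We define the version of $\gamma$ by the case $s=0$. Then (B.5) holds for every $s<t$. In particular $\mathbb E_s\gamma(t)=F_s(t)$, $\mathbb E\gamma=F$ and $\mathbb Ev_i^2=m_i$.

To prove (B.6), let $E$ be an event determined by time $s$. Put $G(t)=\|1_E\gamma(t)\|_2$ and $G_0(t)=\|1_EF_s(t)\|_2$. Then $G_0\le G\le C(t-s)^{-1/2}$. By (B.5) and (B.2),

$$\begin{aligned}G(t)^2-G_0(t)^2&=8\int_s^t\mathbb E\Big[1_E\,\gamma(s')\sum_iH_i(t,s')^2v_i(s')^2\Big]ds'\\&\le C\bar\delta^{1/2}\int_s^t\mathbb E\big[1_E\,\gamma(s')\gamma(t)\big]\,ds'.\end{aligned}$$

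Hence $G(t)\le G_0(t)+C\bar\delta^{1/2}\int_s^tG$. Gronwall's lemma and (B.1) give
$$\int_s^tG\le C\int_s^tG_0\le C\,\delta\,G_0(t).$$
Thus $G(t)\le(1+C\delta\bar\delta^{1/2})G_0(t)$. Since $E$ is arbitrary, (B.6) follows. ∎

### B.3 Restarting the Gaussian solution

The next lemma follows the usual stability and consistency argument of numerical analysis. Stability holds because $\sqrt{F_s(t)}$ is a Hilbert norm of $v(s)$. No Lipschitz bound for the square root is needed.

**Lemma 3.** *Let $\omega=\omega(\varepsilon)$. For every solution, and $0<t\le\min(t_j,\tau)$,*
$$\mathbb E\big(\sqrt\gamma-\sqrt{\gamma^\varepsilon}\big)^2(t)\le j\omega F(t),\qquad \mathbb E(v_i-v_i^\varepsilon)^2(t)\le j\omega\,m_i(t). \tag{B.9}$$
*Moreover $\mathbb E\gamma^\varepsilon=F$ and $\mathbb E(v_i^\varepsilon)^2=m_i$.*

*Proof.* By the Itô isometry, the statements about $\gamma^\varepsilon$ on $(0,t_j]$ imply those about $v^\varepsilon$. We prove the former by induction on $j$. For $j=1$, use $(\sqrt\gamma-\sqrt F)^2\le(\gamma-F)^2/F$ and (B.6).

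Now let $t_j<t\le t_{j+1}$. Put $X=F_{t_j}(t)$ and $Y=\gamma^\varepsilon(t)$. Both are determined by time $t_j$. By induction,
$$\mathbb EY=\sum_iH_i(t,t_j)\,m_i(t_j)=\mathbb EX=F(t).$$
By (B.6),
$$2\sqrt X\Big(\sqrt X-\mathbb E_{t_j}\sqrt{\gamma(t)}\Big)=\mathbb E_{t_j}\big(\sqrt{\gamma(t)}-\sqrt X\big)^2\le\omega X.$$
It follows that
$$\mathbb E_{t_j}\big(\sqrt{\gamma(t)}-\sqrt Y\big)^2=X+Y-2\sqrt Y\,\mathbb E_{t_j}\sqrt{\gamma(t)}\le(\sqrt X-\sqrt Y)^2+\omega\sqrt{XY}.$$
Minkowski's inequality gives
$$(\sqrt X-\sqrt Y)^2\le\sum_iH_i(t,t_j)\,(v_i-v_i^\varepsilon)^2(t_j).$$
By induction, the right side has mean at most $j\omega F(t)$. Finally $\mathbb E\sqrt{XY}\le F(t)$, which completes the step. ∎

There are at most $2\tau/\varepsilon$ steps, so

$$\mathbb E\big(\sqrt{\gamma(t)}-\sqrt{\gamma^\varepsilon(t)}\big)^2\le C\,(\varepsilon+N^{-2/3})^{1/2}F(t). \tag{B.10}$$

For $N=\infty$ this is (IV.8). The process $\gamma^\varepsilon$ depends only on the data and on $B$. Letting $\varepsilon\to0$ proves uniqueness.

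### B.4 The limit $N\to\infty$

Assume (S) and $\xi^N\to\xi$. Finite-size objects now carry the label $N$.

*Kernels.* Since $\hat r_N\to\hat r$, we have $R_N\to R$ on $(0,\infty)$. The densities are monotone and $\rho$ is continuous, so $\rho_N\to\rho$ locally uniformly. The atoms tend to zero, and $\rho_N\le Ct^{-1/2}$. Hence $r_N\to r$ in total variation on $[0,\tau]$. It follows that $h_i^N\to h_i$ and $H_i^N\to H_i$ uniformly, for each $i$.

For finite and infinite $N$ alike,
$$f=\frac\rho2+\sum_i\xi_i^2\Big(a_ih_i-\frac\rho2\Big). \tag{B.11}$$
Convexity of $\rho$ gives $|\rho'(t)|\le Ct^{-3/2}$. Splitting the convolution $r*e_i$ at $t/2$ then shows that
$$|a_ih_i(t)-\rho(t)/2|\le C_{t_0}/a_i\qquad(t_0\le t\le\tau),$$
uniformly in $N$. The tails of (B.11) are therefore uniformly small. So $f_N\to f$ locally uniformly on $(0,\tau]$, and also in $L^1$.

The Neumann series gives $F_N\to F$ in $L^1$. Splitting the convolution in (IV.6) at $t/2$ upgrades this to locally uniform convergence.

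*Fixed step.* We claim that $\gamma^{\varepsilon,N}(t_N)\to\gamma^\varepsilon(t)$ in $L^1$ whenever the times $t_N$ converge to a point $t$ off the grid. The square roots then converge in $L^2$.

On the first step this is the convergence of $F_N$. Suppose that it holds on the first $j$ steps. The Itô isometry and dominated convergence give $v_i^{\varepsilon,N}(j\varepsilon)\to v_i^\varepsilon(j\varepsilon)$ in $L^2$. So each term of (IV.7) converges in $L^1$. By (B.2) and (B.3), the terms with $i>m$ have total mean at most $C_{t,\varepsilon}\sum_{i>m}a_i^{-2}$. This bound passes to the limit, and it tends to zero as $m\to\infty$ uniformly in $N$. The claim follows by induction.

*Existence.* By the claim and (B.10), $\sqrt{\gamma^N}$ is Cauchy in $L^2([0,\tau]\times\Omega)$, where $\Omega$ is the probability space. Call the limit $\sqrt\gamma$, and define $v$ by (IV.4). Then $v_i^N(t)\to v_i(t)$ in $L^2$, uniformly on $[0,\tau]$. Fatou's lemma gives $\mathbb E\int_0^\tau\gamma Z\le1/4$.

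The identity
$$M_i(t)=v_i(t)^2-w_i^2+2\int_0^t(a_iv_i^2-\gamma)\,ds$$
shows that $M_i^N(t)\to M_i(t)$ in $L^1$. In (IV.5), the terms $i>m$ of $Z(t)$ have mean at most $Ct^{-2}\sum_{i>m}a_i^{-2}$. Those of the martingale sum have variance at most $2/a_m$, by (B.4). So (IV.5) passes to the limit, and $\gamma$ is a solution.

We can now apply (B.10) to both $\gamma^N$ and $\gamma$, choosing grids that avoid $t$. This gives

$$\sqrt{\gamma^N(t_N)}\to\sqrt{\gamma(t)},\qquad v_i^N(t_N)\to v_i(t)\qquad\text{in }L^2,\ \text{ whenever }t_N\to t>0. \tag{B.12}$$

### B.5 A lower bound on $\gamma$

**Lemma 4.** *For $0<t_0\le t\le\tau$, we have $\mathbb E\,\gamma(t)^{-5/2}\le C_{t_0}$, uniformly in $N$.*

*Proof.* By (B.12) and Fatou's lemma, it suffices to treat finite $N$.

We first show that $1/\inf_{[0,\tau]}Z$ has uniformly bounded moments of every order. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $Z$ has halved or doubled. At $\sigma_j$, rescale $v$ so that $Z=1$. By the strong Markov property and (B.3), the integral of $\gamma$ over the next $\delta\le1$ units of time has conditional mean at most $C\sqrt\delta$.

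Until $\sigma_{j+1}$, the drift and the quadratic variation of $Z$ are both bounded by $C\gamma\,dt$. So the conditional probability that $\sigma_{j+1}-\sigma_j\le\delta$ is at most $C\sqrt\delta$. Given $p$, choose $\delta$ small and then $\ell$ large, so that
$$\mathbb E_{\sigma_j}e^{-\ell(\sigma_{j+1}-\sigma_j)}\le C\sqrt\delta+e^{-\ell\delta}\le2^{-p}.$$
Then
$$\mathbb P\Big(\inf_{[0,\tau]}Z<2^{-j}\Big)\le\mathbb P(\sigma_j\le\tau)\le e^{\ell\tau}2^{-pj},$$
which gives the moments.

Now let $X$ be large, and put $\delta=X^{-9/5}\le t_0/2$. There are two cases.

- If $\delta\ge n^{-2}$, then by (B.6) and (B.2), outside an event of probability $C\delta^{3/2}$,
$$\gamma(t)\ge\tfrac12F_{t-\delta}(t)\ge c\,X^{-9/10}Z(t-\delta).$$
- If $\delta<n^{-2}$, then $\gamma(t)\ge|v(t)|^2/(2n)\ge\frac12X^{-9/10}Z(t)$.

In both cases
$$\mathbb P\big(\gamma(t)<1/X\big)\le CX^{-27/10}+\mathbb P\Big(\inf_{[0,\tau]}Z<CX^{-1/10}\Big)\le CX^{-27/10}.$$
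Since $27/10>5/2$, the lemma follows. ∎

This completes the proof of Theorem 2(a) and (b).

### B.6 The observables

We prove Theorem 3. Constants here may depend on positive lower bounds for $s$ and $\delta=t-s$. The arguments therefore apply equally along $t_N\to t$, $s_N\to s$.

*Magnetisations and response.* By (B.12) and Lemma 4, $x_i(n^2t)/n=\sqrt T\,v_i^N/\sqrt{\gamma^N}$ converges in probability to $y_i(t)$. By Hölder's inequality it is bounded in $L^{10/7}$, so it converges in $L^p$ for $p<10/7$. By Girsanov's theorem, the finite-$N$ response equals
$$\mathbb E\Big[\frac{x_i(n^2t)}n\int_0^t\frac{\varphi}{\sqrt{2T}}\,dB_j\Big].$$
This converges to the stated limit, since $T\to1$ uniformly.

*Correlation.* Write
$$v_i(t)=\mu_i+\zeta_i,\qquad \mu_i=e^{-a_i\delta}v_i(s),\qquad \zeta_i=\int_s^te^{-a_i(t-s')}\sqrt{2\gamma}\,dB_i(s').$$
Given the past at time $s$, the $\zeta_i$ are centred and orthogonal. Since $F_s(s')\le CZ(s)(s'-s)^{-1/2}$, we have $\mathbb E_s\zeta_i^2\le CZ(s)/a_i$. Also $e^{-a_i\delta}\le C/a_i$. Therefore

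$$\mathbb E_s\Big(\sum_{i>m}v_i(t)v_i(s)\Big)^2\le C\,Z(s)\sum_{i>m}\frac{v_i(s)^2}{a_i}. \tag{B.13}$$

The same bound holds for any block of indices. By (B.4), these sums are bounded in $L^2$. By (B.3) and Cauchy–Schwarz, the tails tend to zero in $L^1$, uniformly in $N$.

With (B.12), this gives $v^N(t)\cdot v^N(s)\to\sum_iv_i(t)v_i(s)$ in probability. After division by $\sqrt{\gamma^N(t)\gamma^N(s)}$, the sums are bounded in $L^{10/9}$, by Lemma 4 and Hölder's inequality. This gives convergence in $L^1$, both as $N\to\infty$ and for the limiting series.

*Replica overlap.* The replicas are conditionally independent given the past at time $s$. Using $\mu_i^2\le a_ie^{-2a_i\delta}Z(s)$, we obtain
$$\mathbb E_s\Big(\sum_{i>m}v_i(t)v_i'(t)\Big)^2=\sum_{i,j>m}\big(\mu_i\mu_j+1_{i=j}\,\mathbb E_s\zeta_i^2\big)^2\le C\,Z(s)^2\sum_{i>m}a_i^{-2}.$$
This replaces (B.13), and the rest of the argument is unchanged.

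*Energy.* At time $n^2t$ we have $\Gamma/\Gamma_0=\gamma^N(t)/F_N(t)$. Integrate (II.3) up to that time. The term $4T/N$ contributes $O(1/n)$, and the martingale has variance $O(1/n)$. Now (B.12), $F_N\to F$ and $\gamma(t)>0$ give (IV.10). ∎

### B.7 Fluctuations and memory of the initial condition

Here $N=\infty$.

*Proof of Theorem 2(c).* The upper bound is (B.6). For the lower bound, apply Lemma 3 with $\varepsilon=t$. For $s\le t$, the variable $v_i^\varepsilon(s)$ is Gaussian. Its fourth moment is at most $3m_i(s)^2$, so Hölder's inequality gives $\mathbb E|v_i^\varepsilon(s)|\ge\sqrt{m_i(s)/3}$. By (B.9), at time $s$,
$$\mathbb E\big[\sqrt\gamma\,|v_i|\big]\ge\sqrt{Fm_i}\,\Big(3^{-1/2}-2\sqrt{\omega(t)}\Big).$$
Thus $\mathbb E[\gamma v_i^2]\ge cFm_i$ at small times. Since
$$\operatorname{Var}\gamma(t)=8\sum_i\int_0^tH_i(t,s)^2\,\mathbb E[\gamma v_i^2](s)\,ds,$$
the variance is positive for every $t>0$.

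For small $t$, keep only $s\in[t/4,t/2]$ and the indices with $a_i\le1/t$. There are at least $ct^{-3/2}$ such indices. For them, Lemma 1 gives $H_i(t,s)^2\ge ct$, $F(s)\ge cF(t)$ and $m_i(s)\ge ctF(t)$. Hence $\operatorname{Var}\gamma(t)\ge ct^{3/2}F(t)^2$. ∎

*Proof of Theorem 2(d).* As $t\downarrow0$, (B.6) gives $\sqrt{F(t)}\,y_i(t)\to w_i$ in probability. By Lemma 1, $a_ih_i/\rho\le Ca_it/(1+a_it)$. Dominated convergence then gives $F/\rho\to\chi/2$.

Suppose that $\xi\ne0$ and $\tilde\xi$ give the same law for $y$. Considering a coordinate with $w_i\ne0$, we see that $(\tilde F/F)^{1/2}$ has a finite limit $\theta\ge0$ as $t\downarrow0$. Then $\tilde w=\theta w$ and $\tilde\chi=\theta^2\chi$. Hence $1=\tilde\chi+|\tilde\xi|^2=\theta^2$, and $\tilde\xi=\xi$. ∎

## Appendix C

We verify the spectral hypotheses for the GOE and prove Corollary 4. Here probabilities and expectations refer to $J$. We use two published inputs.

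- For each $m$, $(\alpha_1^N,\dots,\alpha_m^N)$ converges in law to the first $m$ reflected Airy$_1$ points [16]. By symmetry, $\lambda_N\to-2$ in probability.
- For $0<\epsilon\le\epsilon_0$, the empirical and semicircle Stieltjes transforms at $2+\mathrm i\epsilon$ differ by at most $C/(N\epsilon)$ in $L^2$ [17, Theorem 1.1].

The semicircle transform is $\frac12(\zeta-\sqrt{\zeta^2-4})=1-\sqrt{\zeta-2}+O(|\zeta-2|)$. So for $1\le Y\le\epsilon_0n^2$,

$$\sum_j\frac1{\alpha_j^N+\mathrm iY}=n-\sqrt{\mathrm iY}+O(Y/n)+X_N(Y),\qquad \mathbb E|X_N(Y)|^2\le\frac C{Y^2}, \tag{C.1}$$

where the $O$-term is deterministic.

Take imaginary parts and apply Chebyshev's inequality. With probability at least $1-CY_0^{-3}$, for all dyadic $Y\in[Y_0,cn^2]$,
$$\frac12\sqrt Y\le\sum_j\frac Y{(\alpha_j^N)^2+Y^2}\le\sqrt Y. \tag{C.2}$$

Let $\nu(Y)=\#\{j:|\alpha_j^N|\le Y\}$. The upper bound in (C.2), together with $\nu\le N$, gives $\nu(Y)\le CY^{3/2}$ for all $Y\ge Y_0$. The terms with $|\alpha_j^N|>\Lambda Y$ therefore contribute at most $C\sqrt{Y/\Lambda}$ to (C.2). For a large fixed $\Lambda$, the lower bound in (C.2) then gives $\nu(\Lambda Y)\ge Y^{3/2}/4$.

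Put $z_N=1-\alpha_1^N$. Let $A_N$ be the smallest constant such that $A_N^{-1}j^{2/3}\le\alpha_j^N+z_N\le A_Nj^{2/3}$ for all $j\le N$. The bounds on $\nu$, the tightness of $\alpha_1^N$, and $\mathbb P(\alpha_N^N\le5n^2)\to1$ show that $A_N$ is tight. This also gives the hypothesis used in Theorem 1.

By (C.1),
$$\Delta_N(z_N)=\sqrt{\mathrm iY}+\sum_j\frac{z_N-\mathrm iY}{(\alpha_j^N+\mathrm iY)(\alpha_j^N+z_N)}+O(Y/n)-X_N(Y). \tag{C.3}$$
Hence $\Delta_N(z_N)$ is tight.

Every subsequence has a further subsequence along which $(\alpha^N,A_N,\Delta_N(z_N))$ converges in law. By Skorokhod's theorem we may realize this convergence almost surely. Then (S) holds almost surely, with $z=1-\alpha_1$.

Dominated convergence in (C.3) and Fatou's lemma identify the limit:
$$\Delta(z)=\lim_{Y\to\infty}\Big[\sqrt{\mathrm iY}+\sum_j\frac{z-\mathrm iY}{(\alpha_j+\mathrm iY)(\alpha_j+z)}\Big]\qquad\text{in probability}.$$
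Thus $\Delta$ is a function of the Airy points and does not depend on the subsequence. Renormalized sums of this kind were constructed for the statics in [10,11].

Finally, suppose that $x(0)$ is independent of $J$. By orthogonal invariance, its coordinates in the eigenbasis may be taken uniform on the sphere and independent of the eigenvalues. As in Section IV A, we can realize them so that $\xi^N\to0$ almost surely. Theorem 3 then applies almost surely along each of the above subsequences. The limit law is the same for all of them, which proves Corollary 4. ∎
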